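# Critical coupling and elliptic law for coherent phase slips in two-component ring condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Raman-coupled components of a ring condensate can swap their winding numbers. The boundary between this exchange and vortex trapping has been located numerically, and the exchange has been described by an assumed two-mode ansatz. We derive both from the Gross–Pitaevskii equations, with error bounds. Below an explicit coupling the winding numbers never change, whatever the interaction strengths. For nearly equal scattering lengths this bound is asymptotically sharp, and a single elliptic law describes trapping, slowed exchange and coherent exchange. The result holds for every pair of windings, uniformly in the Raman frequency and up to the Thomas–Fermi limit. We also obtain the law and its threshold for a single vortex in an annulus of finite width.

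## 1. Introduction

A persistent current changes its winding number through a phase slip. When slips are reversible, two current states can be driven into each other, as in the superconducting circuit proposed by Mooij and Harmans [1] and realized in Ref. [2].

Gallemí, Muñoz Mateo, Mayol and Guilleumas [3] proposed an atomic counterpart, with different windings imprinted on two miscible components coupled at Raman frequency $\Omega$. As $\Omega$ grows, their simulations show vortex trapping, then slips at a frequency below $\Omega$, and finally Coherent Quantum Phase Slip (CQPS). In the last regime a two-mode ansatz gives an angular momentum imbalance proportional to $\cos\Omega t$. This is exact for equal scattering lengths, where a spin rotation removes the coupling [4]. For unequal ones the ansatz was not controlled, and the first two regimes were treated numerically.

Later work has addressed the stability of Raman-coupled currents [5], vorticity transfer in harmonic traps [6], and few-mode models of stacked rings [7]. Recent studies find current self-trapping in tunnel-linked rings [8] and compute critical couplings numerically in rings with barriers [9]. To our knowledge, none gives the threshold for the problem of Ref. [3] or bounds the error of the ansatz.

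In this work we do both. The cosine law turns out to be the fast-rotation limit of a pendulum, whose separatrix is the trapping boundary.

Several ingredients have precedents. For equal scattering lengths, two-mode states of uniform density minimize the energy at fixed angular momentum [10], and their spin helix can be freely oriented [11]. Elliptic laws are familiar from population self-trapping [12], and pendulum motion has been found for vortex molecules in a channel [13]. Our reduced equations have the form of Leggett's equations for superfluid $^3$He, whose response to a field step was studied by Maki and Tsuneto [14]. Section 4.2 uses the modulation method of Ref. [15].

Section 2 introduces the model and section 3 states the results for a ring. Section 4 derives the phase-slip dynamics, including the annulus. Section 5 treats trapping, and section 6 concludes.

## 2. Theoretical framework

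On a ring of radius $R$, with mean total density $\bar n$ and couplings $0\le g_{\uparrow\downarrow}<g$, the Gross–Pitaevskii equations are

$$i\hbar\partial_t\Psi_{\uparrow,\downarrow}=\Big(-\frac{\hbar^2\partial_\theta^2}{2mR^2}+g|\Psi_{\uparrow,\downarrow}|^2+g_{\uparrow\downarrow}|\Psi_{\downarrow,\uparrow}|^2\Big)\Psi_{\uparrow,\downarrow}+\frac{\hbar\Omega}{2}\Psi_{\downarrow,\uparrow}.\tag{1}$$

The initial state is $\Psi=\sqrt{\bar n/2}\,(e^{iq_1\theta},e^{iq_2\theta})$, with $Q=q_1-q_2\ge1$. The solution is smooth and global. We measure energy in units of $E_Q=\hbar^2Q^2/mR^2$ and time in units of $\hbar/E_Q$, and define

$$G=\frac{(g+g_{\uparrow\downarrow})\bar n}{2E_Q},\qquad \kappa=\frac{(g-g_{\uparrow\downarrow})\bar n}{2E_Q},\qquad \Lambda=\frac{G}{1+G}.$$

A Galilean transformation removes the mean winding $(q_1+q_2)/2$. In the moving frame we set $x=Q\theta/2$ and write $\Psi_{\uparrow,\downarrow}=\sqrt{\bar n/2}\,(u\pm iv)$. With

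$$n=|u|^2+|v|^2,\qquad w=\bar uv,\qquad s_z=-2\,\mathrm{Im}\,w,\qquad j=\bar uv'-\bar u'v,$$

Eq. (1) becomes

$$i\dot u=-\tfrac18u''+(Gn+\tfrac\Omega2)u+i\kappa s_zv,\qquad i\dot v=-\tfrac18v''+(Gn-\tfrac\Omega2)v-i\kappa s_zu.\tag{2}$$

Initially $u=\cos x$ and $v=\sin x$. By uniqueness, $u$ stays even, $v$ stays odd, and both change sign under $x\to x+\pi$. In particular $u(\pi/2)=v(0)=0$.

Let $\langle\cdot\rangle$ be the mean over an interval of length $\pi$, so that $\langle n\rangle=1$. Since $s_z$ is odd, the two populations remain equal. The angular momentum imbalance per particle is

$$\Delta L_z=\frac{L_\uparrow-L_\downarrow}{N\hbar}=\frac Q2\,\mathrm{Re}\langle j\rangle .$$

We also need

$$S=\langle|u|^2-|v|^2\rangle,\qquad T=\langle|u'|^2+|v'|^2\rangle-1,\qquad D=\frac T8+\frac G2\langle(n-1)^2\rangle,$$

and the harmonics $n_l=\langle n\cos2lx\rangle$. Energy conservation reads

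$$D+\frac\kappa2\langle s_z^2\rangle+\frac\Omega2S=0.\tag{3}$$

Only odd harmonics occur in $u$ and $v$. Hence the fraction $P$ of atoms outside the modes $q_1,q_2$ obeys $P\le T/8\le D$.

**Lemma.** *At all times,*

$$|S-2n_1|^2\le\tfrac12T(1-n_2),\qquad S^2\le 8D/\Lambda.\tag{4}$$

*If $f=u+iv$ vanishes somewhere, then also*

$$\langle(|f|^2-1)^2\rangle\ge\tfrac12\big(1-\sqrt T\big)_+^2.\tag{5}$$

*Proof.* For $h$ vanishing at $0$ and $\pi$, integration by parts gives

$$\langle|h'|^2-|h|^2\rangle=\langle|h'-h\cot x|^2\rangle,$$

$$\langle|h|^2(1+2\cos2x)\rangle=-\langle\sin2x\;\mathrm{Re}\,\bar h(h'-h\cot x)\rangle .$$

Apply these to $u(x+\pi/2)$ and to $v$. Since

$$S-2n_1=\langle|u|^2(1-2\cos2x)\rangle-\langle|v|^2(1+2\cos2x)\rangle,$$

Cauchy–Schwarz gives $|S-2n_1|^2\le T\langle n\sin^22x\rangle$, which is the first bound. It implies $|S|\le2|n_1|+\sqrt T$. Together with $D\ge T/8+Gn_1^2$, this gives the second.

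By parity, $\langle|f|^2\rangle=1$ and $\langle|f'|^2\rangle=1+T$. If $f(x_0)=0$, take $h=f(x+x_0)$ to obtain $|1+2\langle|h|^2\cos2x\rangle|\le\sqrt T$. Bessel's inequality then gives (5). ∎

## 3. Dynamical regimes in a ring

The first result has no small parameter. Put $G'=G-\kappa$ and $r=\sqrt{2\kappa}$, and define

$$\Omega_-^2=\frac{\kappa G'}{(1+G')(1+r)(1+r+r^2)}.$$

**Theorem 1 (all times).** *For all parameters and all $t$, $P\le D\le2\Omega^2/\Lambda$. If*

$$0<\Omega\le\Omega_-\qquad\text{or}\qquad 0\le\Omega<\frac{4\sqrt\kappa}{3\pi}-\frac14,$$

*then neither component ever has a density node, so the winding numbers never change.*

For small $\kappa$ the relevant coupling is $\Omega_*=\sqrt{\kappa\Lambda}$. In physical units,

$$\boxed{(\hbar\Omega_*)^2=\frac{(g-g_{\uparrow\downarrow})\bar n}{2}\;\frac{\hbar^2Q^2}{mR^2}\;\frac{(g+g_{\uparrow\downarrow})\bar n}{(g+g_{\uparrow\downarrow})\bar n+2\hbar^2Q^2/mR^2}}\tag{6}$$

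Let $\alpha_0$ solve $\ddot\alpha_0=-\frac12\Omega_*^2\sin2\alpha_0$ with $\alpha_0(0)=0$ and $\dot\alpha_0(0)=\Omega$. In terms of Jacobi functions, with the modulus as second argument,

$$\cos\alpha_0(t)=\begin{cases}\mathrm{dn}(\Omega_*t,\;\Omega/\Omega_*),&\Omega\le\Omega_*,\\ \mathrm{cn}(\Omega t,\;\Omega_*/\Omega),&\Omega\ge\Omega_*.\end{cases}\tag{7}$$

Fix any $G_0>0$. For the ring, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $G_0$.

**Theorem 2 (elliptic law).** *Let $G\ge G_0$ and $\kappa\le c$, with $Q\ge1$ and $\Omega\ge0$ arbitrary.*

*(a) For $0\le t\le c/\kappa$,*

$$P\le C\kappa^2t^2,\qquad\Big|\frac{2\Delta L_z}{Q}-\cos\alpha_0(t)\Big|\le C\sqrt\kappa\,e^{\sqrt\kappa\,t}.$$

*(b) Let $\Omega>\Omega_*$, $k=\Omega_*/\Omega$ and $\epsilon(t)=(\kappa t+\sqrt\kappa)/(1-k^2)$. For as long as $\epsilon(t)\le c$, the components keep exchanging their windings. These are $(q_2,q_1)$ at times $t_1,t_3,\dots$ and $(q_1,q_2)$ at times $t_0=0,t_2,\dots$, where*

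$$t_l-t_{l-1}=\frac{2K(k)}{\Omega}\big[1+O(\epsilon(t_l))\big]$$

*and $K$ is the complete elliptic integral of the first kind.*

**Corollary (sharp threshold).** *Under the same assumptions, no phase slip ever occurs for $0<\Omega\le\Omega_*(1-C\sqrt\kappa)$. The windings are exchanged for every $\Omega\ge\Omega_*(1+C\sqrt\kappa\,|\ln\kappa|)$.*

*Proof.* The first claim follows from $\Omega_-=\Omega_*(1-O(\sqrt\kappa))$. In the second range, $1-k^2$ exceeds a large multiple of $\sqrt\kappa|\ln\kappa|$, while $K(k)/\Omega=O(|\ln\kappa|/\sqrt\kappa)$. So $\epsilon\le c$ up to time $4K(k)/\Omega$, and Theorem 2(b) applies. ∎

Equation (7) contains the three regimes of Ref. [3]. The dn branch is trapping. The cn branch has frequency $\pi\Omega/2K(k)$, which lies below $\Omega$ and vanishes logarithmically at the threshold. For $\Omega\gg\Omega_*$ it reduces to the CQPS law $\cos\Omega t$. In the window $\Omega_*\ll\Omega\ll\sqrt\Lambda$, Theorem 1 justifies the restriction to two modes for all time.

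In Ref. [3] the threshold was compared with the bulk spin gap, which involves neither $R$ nor $Q$. Equation (6) shows instead that for $G\gg1$ it scales as $(Q/R)\sqrt{(g-g_{\uparrow\downarrow})\bar n}$.

As a rough check, consider points A and B of Ref. [3], where $\mu_{\rm eff}=\hbar\omega_\rho$ and $E_1\approx0.0103\,\hbar\omega_\rho$. Subtracting the radial zero-point energy gives $G\approx48$ and $\kappa\approx0.11$. Then $\Omega_-\approx2.2\times10^{-3}\omega_\rho$ and $\Omega_*\approx3.4\times10^{-3}\omega_\rho$. That work reports trapping at $2\times10^{-3}\omega_\rho$ and slowed slips at $5\times10^{-3}\omega_\rho$. The agreement is only indicative, since those simulations are two-dimensional and $\kappa$ is not very small.

## 4. Coherent phase slip

### 4.1. Arbitrary winding numbers in a ring

We prove Theorem 2, working while $D$ is below a small constant.

*Distance from the two-mode states.* The higher harmonics of $u$ and $v$ have $H^1$ norm $O(\sqrt D)$. The squared moduli of the coefficients of $\cos x$ and $\sin x$ have sum $2+O(D)$ and difference $2S+O(D)$. By (4), therefore,

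$$u=e^{i\beta_1}(\cos x+\tilde u),\qquad v=e^{i\beta_2}(\sin x+\tilde v),\qquad\|\tilde u\|_{H^1}+\|\tilde v\|_{H^1}=O(\sqrt D).\tag{8}$$

Put $\beta=\beta_2-\beta_1$. Up to errors $O(\sqrt D)$ in $L^2$, we have $n=1$, $j=e^{i\beta}$ and $w'=e^{i\beta}\cos2x$.

At $\kappa=0$, Eq. (2) conserves both $D$ and $S$. The $\kappa$ terms leave $n$ unchanged and give

$$\dot D=-\frac\kappa4\langle s_z'\,\mathrm{Re}\,j\rangle,\qquad \dot S=-4\kappa\,\mathrm{Im}\langle w^2\rangle.\tag{9}$$

Since $\langle s_z'\rangle=0$, the first equation yields $|\dot D|\le C\kappa\sqrt D$. Hence

$$\sqrt D\le C\kappa t.\tag{10}$$

So $D$ stays small for $t\le c/\kappa$, whatever $\Omega$ is. This proves the bound on $P$.

*The slow angle.* We need an angle whose velocity contains no fast variable at first order. From (2),

$$\frac d{dt}\langle4w\sin2x\rangle=i\Omega\langle4w\sin2x\rangle-i\langle j\cos2x\rangle+O(\kappa),$$

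$$\frac d{dt}\langle j\rangle=i\Omega\langle j\rangle+2iG\langle(n-1)w'\rangle+O(\kappa).$$

Define

$$Z=\Lambda\langle4w\sin2x\rangle+(1-\Lambda)\langle j\rangle=e^{i\beta}\big(1+O(\sqrt D)\big).$$

Because $(1-\Lambda)G=\Lambda$, no large coefficient survives as $G\to\infty$:

$$\dot Z=i\Omega Z+i\Lambda B+O(\kappa),\qquad B=2\langle(n-1)w'\rangle-\langle j\cos2x\rangle .$$

Inserting (8) and integrating by parts, we find

$$\begin{aligned}e^{-i\beta}\langle(n-1)w'\rangle&=n_1+O(D),\\ e^{-i\beta}\langle j\cos2x\rangle&=2\langle\bar{\tilde u}\cos3x+\tilde v\sin3x\rangle+O(D),\\ 2n_1-S&=2\,\mathrm{Re}\langle\tilde u\cos3x+\tilde v\sin3x\rangle+O(D).\end{aligned}$$

Thus $B=O(\sqrt D)$, and $n_1$ cancels in $\mathrm{Re}(e^{-i\beta}B)=S+O(D)$. Let $\alpha=\arg Z$ be continuous, with $\alpha(0)=0$. Using $\dot\alpha=\mathrm{Im}(\dot Z/Z)$ and (9), we obtain

$$\dot\alpha=\Omega+\Lambda S+O(D+\kappa),\qquad\dot S=-\frac\kappa2\sin2\alpha+O(\kappa\sqrt D).\tag{11}$$

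The third harmonics are essential here, although they hold few atoms. Discarding them would replace $\Lambda$ by $G$ and overestimate the threshold by a factor $\sqrt{1+G}$.

*Part (a).* Without its error terms, (11) is the pendulum of section 3. Call its solution $(\alpha_0,S_0)$, and set $\tau=\sqrt\kappa\,t$ and $X=|\alpha-\alpha_0|+|S-S_0|/\sqrt\kappa$. By (10) and (11),

$$dX/d\tau\le X+C\sqrt\kappa\,(1+\tau)^2,\qquad X(0)=0.$$

So $X\le C\sqrt\kappa\,e^\tau$. The claim follows from $2\Delta L_z/Q=\cos\alpha+O(\sqrt D)$.

*Part (b).* Put $p=\Omega+\Lambda S$. Equations (3) and (4) give $\sqrt D+|p|\le C\Omega$, and $\Omega>\Omega_*$ gives $\kappa\le C\Omega^2$. By (11),

$$\frac d{dt}\big(p^2+\Omega_*^2\sin^2\alpha\big)=O\big(\kappa(|p|\sqrt D+D+\kappa)\big)=O(\kappa\Omega^2).$$

Hence $p^2=\Omega^2\big(1-k^2\sin^2\alpha+O(\kappa t)\big)$, and $p$ stays positive while $\epsilon(t)\le c$. By (10), also $D+\kappa\le C\Omega(\kappa t+\sqrt\kappa)$. Therefore

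$$\dot\alpha=\Omega\sqrt{1-k^2\sin^2\alpha}\;\big[1+O(\epsilon(t))\big].$$

Define $t_l$ by $\alpha(t_l)=l\pi$. Separating variables gives the stated intervals. At $t_l$, Eq. (8) shows that $u\pm iv$ is uniformly close to $e^{i\beta_1}e^{\pm i(-1)^lx}$, which fixes both winding numbers. ∎

### 4.2. Adjacent winding numbers in an annulus

We now take $(q_1,q_2)=(1,0)$ in a hard-wall annulus $R_1<\rho<R_2$ with $R_2<\sqrt3R_1$. Any smooth radial potential $V$ is allowed. With $\hbar=m=1$ and $\int n=1$,

$$i\dot\psi=\big(-\tfrac12\nabla^2+V+Gn\big)\psi+\tfrac\Omega2\sigma_x\psi+\kappa s_z\sigma_z\psi.\tag{12}$$

Here $n=\psi^\dagger\psi$ and $\mathbf s=\psi^\dagger\boldsymbol\sigma\psi$, while $G$ and $\kappa$ now denote $N(g\pm g_{\uparrow\downarrow})/2$. The Brezis–Gallouët argument [16] gives global $H^2$ solutions, which conserve norm, energy and $\langle L_z\rangle$.

The initial state is the relaxed vortex state $\psi_*=(\phi_1e^{i\theta},\phi_0)/\sqrt2$. The positive, normalized radial profiles $\phi_0,\phi_1$ minimize the energy $E_0$ of (12) at $\Omega=\kappa=0$. Let $n_*$ be the density of $\psi_*$, and let $e_l$ be the lowest eigenvalue of $\mathcal H=-\frac12\nabla^2+V+Gn_*$ at angular momentum $l$. Being positive, $\phi_0$ and $\phi_1$ belong to $e_0$ and $e_1$. Define

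$$A=\mathcal H-e_0-(e_1-e_0)L_z,\qquad\mathcal L\eta=A\eta+2G\,\mathrm{Re}(\psi_*^\dagger\eta)\,\psi_*,$$

and write $(\xi,\eta)=\mathrm{Re}\int\xi^\dagger\eta$. The parameters that replace $\Lambda$ and $\kappa$ are

$$\tilde\Lambda^{-1}=(\sigma_x\psi_*,\mathcal L^{-1}\sigma_x\psi_*),\qquad\tilde\kappa=\kappa\int\Big[\phi_0^2\phi_1^2-\tfrac12(\phi_1^2-\phi_0^2)^2\Big].$$

We show below that $0<\tilde\Lambda<\infty$. We assume $\tilde\kappa>0$. It suffices that $|\phi_1^2/\phi_0^2-2|<\sqrt3$, as in a narrow annulus, where the two profiles nearly coincide.

**Theorem 3.** *Fix the trap, $G>0$ and $M>0$, on which the constants may depend. Let $\kappa\le c$ and $0\le\Omega\le M$, and use $\Omega_*=\sqrt{\tilde\kappa\tilde\Lambda}$ in (7).*

*(a) For $0\le t\le c/\kappa$, the fraction of atoms outside the modes $\phi_1e^{i\theta},\phi_0$ is at most $C\kappa^2(1+t)^2$, and*

$$|2\Delta L_z-\cos\alpha_0(t)|\le C\sqrt\kappa\,e^{C\sqrt\kappa\,t}.$$

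*(b) If $\Omega\le\Omega_*$, then for all $t$,*

$$(2\Delta L_z)^2\ge1-\Omega^2/\Omega_*^2-C\sqrt\kappa .$$

Thus, at fixed $\Omega/\Omega_*\ne1$ and small $\kappa$, the imbalance changes sign if and only if $\Omega>\Omega_*$.

*Proof of (a). Coercivity.* The variational principle gives $0<e_1-e_0\le1/2R_1^2$, and $e_{l+1}-e_l\ge3/2R_2^2>e_1-e_0$ for $l\ge1$. Also $e_{-l}=e_l$. So $A\ge0$, and its kernel is spanned by the two modes in each spin state. Since $A$ has compact resolvent, it controls the $H^1$ norm on the orthogonal complement.

Conservation of the norm and of $\langle L_z\rangle=1/2$ gives

$$D:=E_0(\psi)-E_0(\psi_*)=(\psi,A\psi)+\frac G2\int(n-n_*)^2 .$$

We again work while $D$ is small. Write $\psi=a\phi_1e^{i\theta}+b\phi_0+\zeta$, with $a,b\in\mathbb C^2$ and $\zeta\perp\ker A$. Then $\|\zeta\|_{H^1}=O(\sqrt D)$, and the same conservation laws give $|a|^2,|b|^2=\frac12+O(D)$. The $e^{i\theta}$ harmonic of $n-n_*$ gives $b^\dagger a=O(\sqrt D)$. Consequently

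$$\psi=U(\psi_*+\eta),\qquad U\in\mathrm U(2),\qquad\|\eta\|_{H^1}=O(\sqrt D),$$

$$D=(\eta,\mathcal L\eta)+O(D^{3/2}).\tag{13}$$

*Choice of $U$.* The kernel of $\mathcal L\ge0$ consists of the $\eta\in\ker A$ with $\mathrm{Re}(\psi_*^\dagger\eta)=0$. The profiles $\phi_0$ and $\phi_1$ solve different radial equations, so they are not proportional. The condition therefore imposes four real constraints on an eight-dimensional space. The kernel is thus spanned by $i\sigma_\nu\psi_*$, where $\nu=0,x,y,z$ and $\sigma_0=1$.

The total spin of $\psi_*$ vanishes, so each $\sigma_\nu\psi_*$ is orthogonal to this kernel. Hence $\xi_\nu=\mathcal L^{-1}\sigma_\nu\psi_*$ exists, and $\chi_{\mu\nu}=(\xi_\mu,\sigma_\nu\psi_*)$ is positive definite. The rotations generated by $L_z-\sigma_z/2-1/2$ fix $\psi_*$ and commute with $\mathcal L$. So the $(x,y)$ block of $\chi$ decouples and equals $\tilde\Lambda^{-1}$ times the identity.

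Since $\chi$ is invertible, the implicit function theorem gives a $C^1$ choice of $U(t)$, with $U(0)=1$, such that $(i\xi_\nu,\eta)=0$ for all $\nu$. The estimates above are unchanged.

*Reduced equations.* Pass to the frame rotating at angular velocity $e_1-e_0$, and remove the phase $e^{-ie_0t}$. Define real $\omega_\nu$ by $i\dot U=\frac\Omega2\sigma_xU+\frac12U\sum\omega_\nu\sigma_\nu$. Then, with an error measured in $L^2$,

$$i\dot\eta=\mathcal L\eta-\tfrac12\sum\omega_\nu\sigma_\nu(\psi_*+\eta)+O(D+\kappa).$$

Pairing with $\xi_\mu$ annihilates the left side. This gives first $\omega=O(\sqrt D+\kappa)$, and then

$$\omega_\mu=2\tilde\Lambda(\sigma_\mu\psi_*,\eta)+O(D+\kappa),\qquad\mu=x,y.$$

Let $\boldsymbol\ell$ be the image of $\hat z$ under the spin rotation $U$, and let $\mathbf S=\int\mathbf s$. In the spin frame defined by $U$, the components of $\mathbf S$ are $2(\sigma_\mu\psi_*,\eta)+O(D)$. Therefore

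$$\dot{\boldsymbol\ell}=(\Omega\hat x+\tilde\Lambda\mathbf S)\times\boldsymbol\ell+O(D+\kappa).\tag{14}$$

The exact spin equation is $\dot{\mathbf S}=\Omega\hat x\times\mathbf S+2\kappa\int s_z\,\hat z\times\mathbf s$. On the state $U\psi_*$, the tensor $\int s_\mu s_\nu$ has eigenvalue $\frac14\int(\phi_1^2-\phi_0^2)^2$ along $\boldsymbol\ell$ and $\frac12\int\phi_0^2\phi_1^2$ across it. The spin equation and energy conservation become

$$\dot{\mathbf S}=\Omega\hat x\times\mathbf S-\tilde\kappa\,\ell_z\,\hat z\times\boldsymbol\ell+O(\kappa\sqrt D),\tag{15}$$

$$D+\frac\Omega2S_x+\frac{\tilde\kappa}4(1-\ell_z^2)=O(\kappa\sqrt D).\tag{16}$$

*Error bounds.* By (14) and (15), $\Omega S_x+\tilde\kappa(1-\ell_z^2)/2$ has time derivative $O(\kappa\sqrt D+\kappa^2)$. It vanishes initially. With $d(t)=\max_{t'\le t}\sqrt{D(t')}$, Eq. (16) then gives

$$d^2\le C\kappa(1+t)d+C\kappa^2t .$$

So $d\le C\kappa(1+t)$. This keeps $D$ small for $t\le c/\kappa$ and bounds the weight outside the two modes.

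Without error terms, (14) and (15) are solved by $\boldsymbol\ell_0=(0,-\sin\alpha_0,\cos\alpha_0)$ and $\mathbf S_0=\hat x(\dot\alpha_0-\Omega)/\tilde\Lambda$. Put $X=|\boldsymbol\ell-\boldsymbol\ell_0|+|\mathbf S-\mathbf S_0|/\sqrt\kappa$ and $\tau=\sqrt\kappa\,t$. The precession terms preserve the lengths of the two differences, so

$$dX/d\tau\le CX+C\sqrt\kappa\,(1+\tau)^2 .$$

Gronwall's inequality and $2\Delta L_z=\ell_z+O(\sqrt D)$ complete the proof. ∎

## 5. The trapping regime

### 5.1. Ring

We prove Theorem 1. Equations (3) and (4) give $D\le\Omega\sqrt{2D/\Lambda}$, which is its first claim.

Since $|f|^2=n+s_z$, with $n$ even and $s_z$ odd, Eq. (3) can be rewritten as

$$0=\frac T8+\frac{G'}2\langle(n-1)^2\rangle+\frac\kappa2\langle(|f|^2-1)^2\rangle+\frac\Omega2S.\tag{17}$$

Suppose that a component has a node at some time. The components are mirror images, so $f$ has one.

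First let $0<\Omega\le\Omega_-$, and put $y=\sqrt T$. By the lemma and Bessel's inequality, the right side of (17) is at least

$$\Big[\frac{ry^2}{8(1+r)}+\frac\kappa4(1-y)_+^2\Big]+\Big[\frac{y^2}{8(1+r)}-\frac{\Omega y}2\sqrt{\frac{1-n_2}2}\Big]+\big[G'n_1^2-\Omega|n_1|\big]+G'n_2^2 .$$

The three brackets are bounded below by

$$\frac{\kappa}{4(1+r+r^2)},\qquad-\frac{\Omega^2(1+r)(1-n_2)}4,\qquad-\frac{\Omega^2}{4G'},$$

respectively. Minimizing the sum over $n_2$ gives

$$0\ge\frac\kappa{1+r+r^2}-\Omega^2(1+r)-\frac{\Omega^2}{G'}\Big(1+\frac{\Omega^2(1+r)^2}{16}\Big).$$

For $\Omega\le\Omega_-$ we have $\Omega^2(1+r)^2/16<r$. The right side is then strictly larger than

$$\frac\kappa{1+r+r^2}-\Omega^2(1+r)\Big(1+\frac1{G'}\Big)\ge0,$$

a contradiction.

For the second condition, note that $|f|$ goes from $0$ to at least $1$ and back within one period. Hence

$$\Big\langle\frac{|f'|^2}8+\frac\kappa2(1-|f|^2)^2\Big\rangle\ge\frac{\sqrt\kappa}2\Big\langle|f'|\,\big|1-|f|^2\big|\Big\rangle\ge\frac{2\sqrt\kappa}{3\pi}.$$

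Since $|S|\le1$, Eq. (17) forces $\Omega\ge4\sqrt\kappa/3\pi-1/4$, again a contradiction. ∎

### 5.2. Annulus

We prove Theorem 3(b). For $\Omega\le\Omega_*$, Eq. (16) gives $D\le C\sqrt{\kappa D}+C\kappa$ while $D$ is small. By continuity, $D\le C\kappa$ for all time.

Since $\sigma_z\psi_*=(2L_z-1)\psi_*$, conservation of $\langle L_z\rangle$ gives $(\sigma_z\psi_*,\eta)=O(D)$. For a unit vector $\mathbf e\perp\hat z$, Cauchy–Schwarz in the form defined by $\mathcal L$ gives

$$(\mathbf e\cdot\boldsymbol\sigma\,\psi_*,\eta)^2\le\tilde\Lambda^{-1}(\eta,\mathcal L\eta).$$

With (13), these imply $D\ge\tilde\Lambda|\mathbf S|^2/4-C\kappa^{3/2}$. Inserting this in (16),

$$\frac{\tilde\kappa}4(1-\ell_z^2)\le\frac\Omega2|\mathbf S|-\frac{\tilde\Lambda}4|\mathbf S|^2+C\kappa^{3/2}\le\frac{\Omega^2}{4\tilde\Lambda}+C\kappa^{3/2}.$$

Dividing by $\tilde\kappa/4$ and using $2\Delta L_z=\ell_z+O(\sqrt\kappa)$ proves the claim. ∎

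The bound is asymptotically attained, because the minimum of $\mathrm{dn}^2$ in (7) is $1-\Omega^2/\Omega_*^2$.

## 6. Summary and conclusions

We have derived the phase diagram of Raman-driven phase slips from the Gross–Pitaevskii equations at small spin interaction. The critical coupling is Eq. (6) for a ring, and $\sqrt{\tilde\kappa\tilde\Lambda}$ for an annulus. Below it trapping is permanent. Above it the imbalance follows a Jacobi cosine, whose strong-coupling limit is the law of Ref. [3]. On the ring, an explicit trapping condition holds at all interaction strengths.

The results have the following limits.

- Repeated exchange on the ring is proved for times of order $1/\kappa$, not forever.
- The constants in Theorems 2 and 3 have not been evaluated, and sharpness of the threshold is proved only as $\kappa\to0$.
- The ring theorems use the symmetries of the imprinted state. For $Q\ge2$, noise that breaks them can trigger the counterflow instability [17].
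- The annulus theorem needs no reflection symmetry, but it assumes the relaxed initial state and the stated width.

Equations (6) and (7) contain no fitted parameter. They can be tested with $^{87}$Rb by measuring the exchange period as a function of the Raman frequency, the ring radius and the imprinted windings.
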